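# Sublinear growth of quantitative Helly numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $S\subseteq\mathbb R^n$, the quantitative Helly number $c(S,k)$ counts how many members of a finite family of convex sets may be needed to certify that the family has exactly $k$ common points in $S$. Averkov, González Merino, Henze, Paschke and Weltge (2016) proved $c(S,k)=O(k)$ for discrete sets $S$ with finite Helly number, and asked whether the growth is always sublinear.

We show that it is. The result holds in every dimension, needs no discreteness, and is uniform over all sets with a given Helly number. It follows from a density theorem for empty polytopes: a large finite set that has a positive fraction of its points in convex position spans an empty polytope with many vertices. A planar example shows that no power of $k$ can be saved in general. As an application, the quantitative Tverberg number of every infinite discrete set with finite Helly number is $k+o(k)$.

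## 1. Introduction

Doignon's theorem [11] is the counterpart of Helly's theorem for the integer lattice: a finite family of convex sets in $\mathbb R^n$ without a common integer point has a subfamily of at most $2^n$ sets without one. Aliev, Bassett, De Loera and Louveaux [1] introduced a version in which the common points are counted. We use its formulation for general sets from [4].

**Definition 1** (Quantitative Helly number). For $S\subseteq\mathbb R^n$ and $k\in\mathbb N_0$, let $c(S,k)$ be the least $t$ such that every finite family of convex sets with exactly $k$ common points in $S$ has a subfamily of at most $t$ sets with exactly $k$ common points in $S$. If no such $t$ exists, put $c(S,k):=\infty$. The *Helly number* of $S$ is $h(S):=c(S,0)$.

The growth of $c(\mathbb Z^n,k)$ for fixed $n$ is known. A linear bound was given in [1], and a sublinear one by Chestnut, Hildebrand and Zenklusen [6]. Averkov, González Merino, Henze, Paschke and Weltge [4] then proved
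$$c(\mathbb Z^n,k)=\Theta\big(k^{\frac{n-1}{n+1}}\big),$$
using Andrews' theorem [3] and the flatness theorem. Both sublinear bounds depend on the arithmetic of the lattice.

Many other sets have finite Helly number. Examples are a lattice with finitely many sublattices removed [8], cut-and-project sets with convex windows [12], and planar exponential lattices [2]. For an arbitrary discrete set with at least two points, it was shown in [4] that
$$c(S,k)\le\lfloor (k+1)/2\rfloor\,(h(S)-2)+h(S).\tag{1}$$
The first open question of [4] asks whether $h(S)<\infty$ alone forces sublinear growth.

The analogous statement for abstract convexity is false. The subtrees of the infinite $3$-regular tree have Helly number $2$, but a subtree with $k$ vertices is an irredundant intersection of $k+2$ subtrees. A positive answer therefore has to use the geometry of $\mathbb R^n$.

### Our contribution

We answer the question affirmatively, for arbitrary subsets of $\mathbb R^n$.

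**Theorem 2.** *For all $h\in\mathbb N$ and $\varepsilon>0$ there is a constant $C(h,\varepsilon)$ such that*
$$c(S,k)\le\varepsilon k+C(h,\varepsilon)$$
*for all $n\in\mathbb N$, all $k\in\mathbb N_0$ and all $S\subseteq\mathbb R^n$ with $h(S)\le h$.*

A finite set is in *convex position* if each of its points is a vertex of its convex hull. A *hole* of a discrete set $X$ is a finite subset $H$ in convex position with $X\cap\operatorname{conv}(H)=H$. By a theorem of Hoffman [13] (see also [4, Thm. 2]), $h(X)$ is the supremum of the cardinalities of the holes of $X$.

We deduce Theorem 2 from the following result, which makes no assumption of general position.

**Theorem 3.** *For all $h\in\mathbb N$ and $\varepsilon>0$ there is an $N(h,\varepsilon)$ with the following property. Let $X$ be a finite subset of some $\mathbb R^n$ with $|X|\ge N(h,\varepsilon)$. If $X$ has a subset of at least $\varepsilon|X|$ points in convex position, then $X$ has a hole with more than $h$ points.*

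Size alone does not force large holes, even in general position. This was shown by Horton [14] in the plane and by Valtr [16] in all dimensions; see also [5]. Conlon and Lim [7] proved that every finite set in general position can be enlarged to one whose holes have size bounded in terms of the dimension. Theorem 3 says that doing this for the vertex set of a polytope requires a superlinear number of new points.

The closest earlier result we know is due to Valtr [17]; see also Kun and Lippner [15]. It finds large holes in large planar sets in general position in which *every* triangle contains a bounded number of points, and [17] has an analogue in odd dimensions. Theorem 3 only needs a bound on the total number of points in a single polytope.

In contrast to the lattice case, the exponent of $k$ in Theorem 2 cannot be lowered.

**Theorem 4.** *There are a set $S\subseteq\mathbb Z^2$ with $h(S)\le32$ and a constant $\gamma>0$ such that $c(S,k)\ge\gamma k/\log k$ for infinitely many $k$.*

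### Applications

For discrete $S$, the number $c(S,k)$ has two geometric descriptions [4, Cor. 6 and Thm. 7]. Combined with them, Theorem 2 gives a qualitative form of Andrews' theorem for sets without arithmetic structure, and a bound for the polyhedra used to generate cutting planes.

**Corollary 5.** *Let $S\subseteq\mathbb R^n$ be discrete with $h(S)<\infty$. A strictly convex body with $k$ points of $S$ in its interior has $o(k)$ points of $S$ on its boundary. An inclusion-maximal $n$-dimensional polyhedron with exactly $k$ points of $S$ in its interior has $o(k)$ facets.*

The *quantitative Tverberg number* $\mathbb T_S(m,k)$ is the least $N$ such that any $N$ distinct points of $S$ can be split into $m$ sets whose convex hulls share at least $k$ points of $S$. It was introduced by De Loera, La Haye, Rolnick and Soberón [9], whose bound combined with (1) is quadratic in $k$. We determine its asymptotics.

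**Theorem 6.** *Let $S\subseteq\mathbb R^n$ be infinite and discrete with $h(S)<\infty$, and let $m\in\mathbb N$. Then $\mathbb T_S(m,k)=k+o(k)$ as $k\to\infty$.*

### Open questions

1. Our proof uses compactness and gives no explicit value of $C(h,\varepsilon)$. What is its true order of magnitude?
2. Does every Delone set $S$ with finite Helly number satisfy $c(S,k)=O(k^{1-\delta})$ for some $\delta>0$?
3. Does Theorem 3 extend to acyclic oriented matroids?

### Structure, notation and terminology

Section 2 derives Theorem 2 from Theorem 3 and gives a criterion for the existence of holes. Theorems 3, 4 and 6 are proved in Sections 3, 4 and 5. Appendix A verifies three measure-theoretic facts used in Section 3.

We write $\mathbb N=\{1,2,\dots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$ and $[r]=\{1,\dots,r\}$. A set is *discrete* if its bounded subsets are finite. The convex hull and the convex conic hull are denoted by $\operatorname{conv}$ and $\operatorname{cone}$.

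An *island* of $X$ is a subset $Y$ with $X\cap\operatorname{conv}(Y)=Y$. Holes of an island are holes of $X$, so $h(Y)\le h(X)$. Finally, $\psi_{n,h}(N)$ is the largest size of a subset in convex position of a set $X\subseteq\mathbb R^n$ with $|X|\le N$ and $h(X)\le h$.

## 2. Quantitative Helly numbers and holes

We first reduce Theorem 2 to finite sets.

*Proof of Theorem 2, assuming Theorem 3.* Let $C_1,\dots,C_t$ be convex sets such that $D:=S\cap C_1\cap\dots\cap C_t$ has $k$ points and no $C_i$ can be omitted. For each $i$, choose $s_i\in S\setminus C_i$ lying in all the other sets. Put $X:=D\cup\{s_1,\dots,s_t\}$. Then $|X|=k+t$ and $X\cap C_i=X\setminus\{s_i\}$. In particular, $s_1,\dots,s_t$ are in convex position.

Suppose that $X$ has a hole $H$ with $|H|>h$. Any $h$ of the sets $\operatorname{conv}(H\setminus\{a\})$, $a\in H$, share a point of $H$. Hence all of them share a point $q\in S$. Every $C_i$ contains one of these sets, so $q\in D$. Thus $q\in X\cap\operatorname{conv}(H)=H$. But then $q\in\operatorname{conv}(H\setminus\{q\})$, which is impossible.

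Apply Theorem 3 with $\varepsilon':=\varepsilon/(1+\varepsilon)$. Either $k+t<N(h,\varepsilon')$, or $t<\varepsilon'(k+t)$, which means $t<\varepsilon k$. ∎

We will build holes one point at a time, keeping them empty in the direction of some auxiliary points. This idea goes back to the open convex chains in the work of Horton and Valtr.

Let $F$ be a finite set. A subset $Y$ of $B$ is *$F$-closed in $B$* if
$$B\cap\operatorname{conv}(Y\cup F)=Y.$$
This relation is transitive, and it is preserved when $F$ is replaced by a subset. The $\emptyset$-closed sets are the islands.

An *$F$-hole* of $B$ is a finite $F$-closed subset $H$ such that $a\notin\operatorname{conv}((H\setminus\{a\})\cup F)$ for all $a\in H$. Every $F$-hole is a hole.

**Lemma 7.** *Let $B$ be finite, let $H$ be $F$-closed in $B$, and let $z\in B\setminus H$. Assume that*
$$a\notin\operatorname{conv}\big((H\setminus\{a\})\cup F\cup\{z\}\big)\quad\text{for all }a\in H.\tag{2}$$
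*Then $B$ has an $F$-hole with $|H|+1$ points.*

*Proof.* Write $P_p:=\operatorname{conv}(H\cup F\cup\{p\})$. Choose $p\in(B\cap P_z)\setminus H$ with $P_p$ inclusion-minimal. Since $H$ is $F$-closed, we have $p\notin\operatorname{conv}(H\cup F)$, so $p$ is a vertex of $P_p$.

A point $q\in B\cap P_p$ outside $H\cup\{p\}$ would satisfy $P_q\subseteq P_p\setminus\{p\}$, contrary to minimality. Thus $H\cup\{p\}$ is $F$-closed. By (2), every $a\in H$ is a vertex of $P_z$, and the convex set $P_z\setminus\{a\}$ contains $(H\setminus\{a\})\cup F\cup\{p\}$. Hence $H\cup\{p\}$ is an $F$-hole. ∎

**Lemma 8.** *Let $B_0\supseteq B_1\supseteq\dots\supseteq B_r$ be finite sets. For $j\in[r]$, let $z_j\in B_{j-1}$ and $F_j:=\{z_1,\dots,z_j\}$, and put $F_0:=\emptyset$. Assume that, for every $j\in[r]$, the set $B_j$ is $F_{j-1}$-closed in $B_{j-1}$ and disjoint from $\operatorname{conv}(F_j)$. Then $B_0$ has a hole with $r$ points.*

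*Proof.* The empty set is an $F_r$-hole of $B_r$. An $F_j$-hole $H$ of $B_j$ is $F_{j-1}$-closed in $B_{j-1}$, does not contain $z_j$, and satisfies (2) with $F=F_{j-1}$ and $z=z_j$. So Lemma 7 gives an $F_{j-1}$-hole of $B_{j-1}$ with one more point. Apply this for $j=r,\dots,1$. ∎

We also need central projections. Let $Y$ be finite and $y\notin\operatorname{conv}(Y)$. Take an affine function $u$ with $u(y)=0$ and $u>0$ on $Y$. The *projection from $y$* is the map
$$\pi(x):=y+\frac{x-y}{u(x)}$$
from the halfspace $\{u>0\}$ to the hyperplane $\{u=1\}$. Preimages of convex sets under $\pi$ are convex. Definition 1 therefore gives
$$h(\pi(Y))\le h(Y).\tag{3}$$

## 3. A density theorem for holes

This section contains the proof of Theorem 3. A finite set of affine dimension $n$ has a hole with $n+1$ points, namely the vertices of a full-dimensional simplex of least volume. Hence sets with $h(X)\le h$ have dimension less than $h$, and it suffices to prove
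$$\psi_{n,h}(N)=o(N)\quad\text{for all fixed }n\text{ and }h\ge2.\tag{4}$$
We use induction on $n$. Clearly $\psi_{1,h}\le2$. From now on, let $n\ge2$ and assume (4) in dimension $n-1$.

The plan is as follows. We take a counterexample in which the proportion of vertices is as large as possible. The induction hypothesis then shows that a halfspace avoiding a set $F$ of vertices cuts it into two $F$-closed parts, once a negligible set is deleted.

Next we try to construct the chain of Lemma 8. The only obstacle is the presence, at all scales, of sets that have no balanced splitting into $F$-closed parts. We show that such sets also produce large holes, by a direct use of Lemma 7.

### An extremal configuration

Let $\rho$ be the limit superior, as $|X|\to\infty$, of the proportion of points of $X$ that are vertices of $\operatorname{conv}(X)$. Here $X$ ranges over the finite subsets of $\mathbb R^n$ with $h(X)\le h$. A subset $U\subseteq X$ in convex position is the vertex set of the island $X\cap\operatorname{conv}(U)$, so $\rho=0$ implies (4). **We assume $\rho>0$ and derive a contradiction.**

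To avoid a long hierarchy of constants, we work in an ultrapower with respect to a free ultrafilter on $\mathbb N$; see [10] for background. We call the elements of ${}^*\mathbb N\setminus\mathbb N$ *huge*, and likewise the hyperfinite sets of huge cardinality. The word *finite* keeps its ordinary meaning. We use the following standard facts.

- **Transfer.** Elementary statements about finite point sets, such as those in Section 2, hold for hyperfinite subsets of ${}^*\mathbb R^n$.
- **Overspill and underspill.** An internal subset of ${}^*\mathbb N$ that contains $\mathbb N$ contains a huge number. One that contains all huge numbers contains a finite number.
- **Saturation.** A decreasing sequence, indexed by $\mathbb N$, of non-empty internal sets has non-empty intersection.
- **Loeb measure.** A huge set $B$ carries a complete probability measure $\mu_B$ such that $\mu_B(Y)$ is the standard part of $|Y|/|B|$ for internal $Y\subseteq B$. Every null set is contained in internal sets of arbitrarily small measure.

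All islands, partitions, functions and families of halfspaces below are internal. Null sets need not be. The next lemma is proved in Appendix A.

**Lemma 9.** *Let $B$ be huge, let $\mathcal P$ be a partition of $B$, and let $Z\subseteq B$ be null.*

*(a) Given countably many internal functions $\phi_i:B\to{}^*\mathbb N_0$, there is a huge $N$ such that, for almost every $x$, each $\phi_i(x)$ is finite or larger than $N$. The same then holds for every smaller huge $N$.*

*(b) The finite parts of $\mathcal P$ that meet $Z$ cover a null set.*

*(c) If all parts of $\mathcal P$ are huge, then almost every point lies in a part $Y$ with $\mu_Y(Z\cap Y)=0$.*

The ultraproduct of a sequence attaining $\rho$ is a huge set $X\subseteq{}^*\mathbb R^n$ with $h(X)\le h$ and $\mu_X(V)=\rho$, where $V$ is the vertex set of $\operatorname{conv}(X)$. We fix $X$ and $V$. From now on, islands are islands of $X$.

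Every huge island $B$ satisfies $\mu_B(V\cap B)\le\rho$, because $h(B)\le h$ and the points of $V\cap B$ are vertices of $\operatorname{conv}(B)$. We call a huge island *extremal* if equality holds.

**Lemma 10.** *Let $B$ be extremal. If an internal family of disjoint huge islands contained in $B$ covers almost all of $V\cap B$, then almost every point of $B$ lies in an extremal member of the family.*

*Proof.* Let $U$ be the union of the family. For a real $\delta>0$, let $U_\delta$ be the union of the members $Y$ with $|V\cap Y|<(\rho-\delta)|Y|$. Then
$$\rho=\mu_B(V\cap U)\le\rho\,\mu_B(U)-\delta\,\mu_B(U_\delta).$$
Hence $\mu_B(U)=1$, and $\mu_B(U_\delta)=0$ for every $\delta$. ∎

### Cutting by halfspaces

The following lemma is the only place where the induction hypothesis is used.

**Lemma 11.** *Let $B$ be extremal and let $F\subseteq V$ be finite and non-empty. Let $G_1,\dots,G_r$, with $r\in{}^*\mathbb N$, be open halfspaces disjoint from $F$ such that*
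$$B\cap G_1\subseteq\dots\subseteq B\cap G_r\qquad\text{and}\qquad r/|B|\text{ is infinitesimal.}$$
*Then there is an internal null set $Z\subseteq B$ such that, for every internal $A\subseteq B\setminus Z$ and every $j\in[r]$, both $A\cap G_j$ and $A\setminus G_j$ are $F$-closed in $A$.*

*Proof.* Put
$$C_j:=\operatorname{conv}\big((B\cap G_j)\cup F\big),\qquad Z:=\bigcup_{j\in[r]}\big((B\cap C_j)\setminus G_j\big).$$
If $A$ avoids $Z$, then $A\cap C_j\subseteq G_j$, so $A\cap G_j$ is $F$-closed in $A$. The set $A\setminus G_j$ is $F$-closed because the complement of $G_j$ is convex and contains $F$. It remains to show that $Z$ is null.

Partition $B\setminus F$ into the islands
$$W_0:=B\cap G_1,\qquad W_j:=(B\cap G_{j+1})\setminus G_j\quad(0<j<r),\qquad W_r:=B\setminus(G_r\cup F).$$
The last set is an island because $F\subseteq V$. We have $Z\cap W_0=\emptyset$, and $Z\cap W_j\subseteq C_j$ for $j\in[r]$.

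Fix $j\in[r]$ and $v\in V\cap W_j$. We claim that there is an open halfspace $D_v$ that contains $v$, is disjoint from $C_j$, and has a point $y(v)\in F$ on its boundary.

Indeed, $v\notin C_j$, since $v$ is a vertex of $\operatorname{conv}(X)$. Follow a segment from a point of $F$ to $v$, and let $w$ be its last point in $C_j$. One of the affine inequalities $a\ge0$ describing the polytope $C_j$ satisfies $a(w)=0>a(v)$. Write $w$ as a convex combination, with positive weights, of points of $(B\cap G_j)\cup F$. The function $a$ vanishes at all these points. The segment avoids $G_j$, so $w\notin G_j$, and hence one of these points lies in $F$. Thus $D_v:=\{a<0\}$ is as claimed.

Let $M\in{}^*\mathbb N$ be a parameter, and start with $R_j:=W_j$. As long as some $v\in V\cap R_j$ satisfies $|R_j\cap D_v|\ge M$, remove the piece $R_j\cap D_v$ from $R_j$. The removed pieces are disjoint islands. Each has at least $M$ points and avoids $Z$. The final set $R_j$ is an island as well.

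We bound $|V\cap R_j|$. Fix $y\in F$ and consider the points $v\in V\cap R_j$ with $y(v)=y$. Draw an arc from $v$ to each other such point in $D_v$. All out-degrees are less than $M$, so the underlying graph has a proper colouring with $2M$ colours.

Within a colour class, each point is separated from the others by a hyperplane through $y$. Projection from $y$ therefore maps the class injectively onto a set in convex position. By (3), the projection of $R_j$ has Helly number at most $h$. Consequently,
$$|V\cap R_j|\le2M\,|F|\,\psi_{n-1,h}(|W_j|).\tag{5}$$

By the induction hypothesis, for each real $\varepsilon>0$ there is a finite $b$ with $\psi_{n-1,h}(N)\le\varepsilon N+b$ for all $N$. Since $r/|B|$ is infinitesimal, so is
$$\delta:=\frac1{|B|}\sum_{j\in[r]}\psi_{n-1,h}(|W_j|).$$
Choose $M$ huge with $M\delta$ infinitesimal. By (5), the removed pieces, together with $W_0$ if it is huge, cover almost all of $V\cap B$. By Lemma 10 they cover almost all of $B$. They avoid $Z$, so $Z$ is null. ∎

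### Towers of rigid sets

Call a hyperfinite set $Y$ *$F$-rigid* if it has no partition into two subsets that are $F$-closed in $Y$ and have at least $\sqrt{|Y|}$ points each.

Let $B$ be extremal and let $F\subseteq V$ be finite and non-empty. Consider an internal sequence $\mathcal A_1,\dots,\mathcal A_\omega$ of partitions of $B$ into islands, where $\omega$ is huge and each partition refines the next. Write $A_i(x)$ for the part of $\mathcal A_i$ containing $x$. We call the sequence an *$F$-tower on $B$* if it satisfies the following conditions.

- **(T1)** $|A_i(x)|\ge i$ for all $x\in B$ and $i\in\mathbb N$.
- **(T2)** For almost every $x$, the set $A_i(x)$ is finite and $F$-rigid for all sufficiently large $i\in\mathbb N$.

Put $A(x):=\bigcup_{i\in\mathbb N}A_i(x)$. For almost every $x$, this external set is a countably infinite increasing union of finite islands.

**Lemma 12.** *Consider an $F$-tower on $B$ and halfspaces $G_1,\dots,G_r$ as in Lemma 11. For almost every $x$, each $G_j$ either contains $A(x)$ or is disjoint from it.*

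*Proof.* The nested sets $B\cap G_j$ divide $B$ into $r+1$ layers. Take $Z$ from Lemma 11, and let $A\subseteq B\setminus Z$ be $F$-rigid. For each $j$, one of $A\cap G_j$ and $A\setminus G_j$ has fewer than $\sqrt{|A|}$ points. Since $|A\cap G_j|$ is non-decreasing in $j$, a single layer contains all but at most $2\sqrt{|A|}$ points of $A$.

For $l\in\mathbb N$ and each part of $\mathcal A_l$, choose a layer containing as many points of that part as possible. Let $E_l$ be the set of points outside the layer chosen for their part. By (T2) and Lemma 9(b), the parts of $\mathcal A_l$ that are $F$-rigid and avoid $Z$ cover a set whose measure tends to $1$ as $l\to\infty$. By (T1), the proportion of $E_l$ in such a part is at most $2/\sqrt l$. Hence $\mu_B(E_l)\to0$.

Fix $i,s\in\mathbb N$. A part of $\mathcal A_i$ that meets two layers meets $E_l$ for every finite $l\ge i$. The parts of this kind with at most $s$ points thus cover a set of measure at most $s\,\mu_B(E_l)$ for every such $l$, that is, a null set. Taking the union over $i$ and $s$ proves the lemma. ∎

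**Proposition 13.** *Let $B$ be extremal and let $F\subseteq V$ be finite and non-empty. Then there is no $F$-tower on $B$.*

*Proof.* Suppose that there is one. We construct a hole of $X$ with $h+1$ points.

*Step 1: passing to a suitable part.* The complement of $\operatorname{conv}(F)$ is a union of finitely many open halfspaces, and it contains $V\setminus F$. Apply Lemma 12 with $r=1$ to each of these halfspaces. For almost every $x\in V\cap B$, one of them contains $A(x)$. For such $x$, the number
$$\phi(x):=\min\{l:\operatorname{conv}(A_l(x))\cap\operatorname{conv}(F)\ne\emptyset\}$$
is huge. Here and below, $\min\emptyset:=\omega+1$.

For every finite $E\subseteq\mathbb R^n$, fix a list $Q_1(E),Q_2(E),\dots$ of convex sets covering $\mathbb R^n$, each of which is contained in or disjoint from each of the cones
$$a+\operatorname{cone}(a-H),\qquad a\in H\subseteq E.\tag{6}$$
The faces of a suitable hyperplane arrangement will do. Their number is bounded in terms of $n$ and $|E|$, and we pad the list with empty sets. By transfer, these lists are defined for hyperfinite $E$ too. For $i,t\in\mathbb N$, put
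$$\phi_{i,t}(x):=\min\{l:A_l(x)\setminus A_i(x)\text{ meets }Q_t(A_i(x))\}.$$

Apply Lemma 9(a) to $\phi$ and all $\phi_{i,t}$, obtaining a huge $N\le\omega$. Then almost every $x\in V\cap B$ satisfies $\phi(x)>N$, and each value $\phi_{i,t}(x)\le N$ is finite.

The parts of $\mathcal A_N$ are huge by (T1). By Lemmas 10 and 9(c), there is an extremal part within which the preceding statement and (T2) still hold almost everywhere. Replace $B$ by this part, and the tower by the restriction of $\mathcal A_1,\dots,\mathcal A_N$. We then have an $F$-tower with two further properties.

- **(i)** $\operatorname{conv}(B)\cap\operatorname{conv}(F)=\emptyset$.
- **(ii)** For almost every $x\in V\cap B$ and all $i,t\in\mathbb N$: if $Q_t(A_i(x))$ meets $B\setminus A_i(x)$, then it meets $A(x)\setminus A_i(x)$.

*Step 2: hulls towards a vertex contain finitely many points.* Fix $\xi\in V\cap B$. We show that, for a set of points $x\in V\cap B$ of positive measure,
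$$\xi\notin A(x)\quad\text{and}\quad\chi_i(x):=\big|B\cap\operatorname{conv}(A_i(x)\cup\{\xi\})\big|\text{ is finite for all }i\in\mathbb N.\tag{7}$$

The cone $\xi+\operatorname{cone}(F-\xi)$ contains no point $v\ne\xi$ of $V\cap B$. To see this, suppose $v=\xi+\lambda(y-\xi)$ with $y\in\operatorname{conv}(F)$ and $\lambda>0$. If $\lambda\ge1$, then $y\in\operatorname{conv}(B)$, contrary to (i). If $\lambda<1$, then $v$ is not a vertex of $\operatorname{conv}(X)$.

This cone is described by finitely many inequalities. Hence there is an affine function $f$ with $f(\xi)=0$ that is non-negative on $F$ and negative on an internal set $U\subseteq V\cap B$ of positive measure.

Let $u$ be affine with $u(\xi)=0$ and $u>0$ on $X\setminus\{\xi\}$. After adding a sufficiently small positive multiple of $u$ to $f$, we have $f>0$ on $F$ and still $f<0$ on $U$. The points of $V\setminus\{\xi\}$ lie on distinct rays from $\xi$. So a further small perturbation of $f$, preserving these inequalities and $f(\xi)=0$, makes $f/u$ injective on $V\setminus\{\xi\}$.

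By Lemma 9(a), there is a huge $L$ such that, almost everywhere, each $\chi_i$ is finite or larger than $L^2+1$. Choose $\tau_1<\dots<\tau_r=0$ with $r\le|B|/L+1$ such that, with $\tau_0:=-\infty$, each of the layers
$$Y_j:=\{x\in B\setminus\{\xi\}:\tau_{j-1}\le f(x)/u(x)<\tau_j\},\qquad j\in[r],$$
contains at most $L$ points of $V$. These layers cover $U$, and each set $Y_j\cup\{\xi\}$ is an island.

The halfspaces $G_j:=\{f<\tau_ju\}$ satisfy the assumptions of Lemma 11. By Lemma 12, for almost every $x\in U$ the set $A(x)$ lies in a single layer $Y_j$. In particular, $\xi\notin A(x)$.

At most $|B|/L^2$ layers have more than $L^2$ points, and together they contain at most $|B|/L$ points of $V$. Thus, for almost every $x\in U$, we have $\chi_i(x)\le L^2+1$ for all $i\in\mathbb N$. By the choice of $L$, this proves (7).

*Step 3: building the hole.* Fix a point $x$ for which (T2), (ii) and (7) hold. We show that $A(x)$ has $\{\xi\}$-holes of every finite size. The empty set is one, since $\xi\notin A(x)$.

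Let $H$ be a $\{\xi\}$-hole of $A(x)$. Choose $i\in\mathbb N$ with $H\subseteq A_i(x)$, and $t\in\mathbb N$ such that $Q:=Q_t(A_i(x))$ contains $\xi$. By (ii), $Q$ also contains a point $z\in A(x)\setminus A_i(x)$.

Let $a\in H$. As $H$ is in convex position, a point $w$ satisfies $a\in\operatorname{conv}((H\setminus\{a\})\cup\{w\})$ exactly when it lies in the cone (6). This cone does not contain $\xi$. It is therefore disjoint from $Q$, and so from the segment $[z,\xi]$. It follows that
$$a\notin\operatorname{conv}\big((H\setminus\{a\})\cup\{\xi,z\}\big).$$

By (7), the set $A(x)\cap\operatorname{conv}(H\cup\{\xi,z\})$ is finite. Lemma 7 gives it a $\{\xi\}$-hole with $|H|+1$ points. Since this finite set is $\{\xi\}$-closed in $A(x)$, we obtain a $\{\xi\}$-hole of $A(x)$ with $|H|+1$ points.

In this way we reach a hole of $A(x)$ with $h+1$ points. It lies in one of the islands $A_i(x)$, so it is a hole of $X$. This contradicts $h(X)\le h$. ∎

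### Construction of the chain

Call an extremal island $B$ *$F$-divisible* if, in every partition of $B$ into huge $F$-closed subsets, the $F$-rigid parts cover a null set.

The trivial partition shows that an $F$-divisible set $B$ is not $F$-rigid. So $B$ has two disjoint $F$-closed subsets. Each of them contains $B\cap\operatorname{conv}(F)$, and therefore
$$B\cap\operatorname{conv}(F)=\emptyset.\tag{8}$$

**Proposition 14.** *Let $F\subseteq F'\subseteq V$, where $F'$ is finite and non-empty. Then every $F$-divisible set $B$ has an $F$-closed subset that is $F'$-divisible.*

*Proof.* Suppose that it has none. We construct an $F'$-tower on $B$, contrary to Proposition 13.

In this proof, all partitions are partitions into $F$-closed subsets of $B$. The *grain* of a partition is the size of its smallest part. Its *rigid fraction* is the proportion of points lying in $F'$-rigid parts.

*Claim A. Every partition of $B$ with huge grain has a refinement with huge grain whose $F'$-rigid parts cover almost all of $B$.*

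Let $\sigma$ be the supremum of the standard parts of the rigid fractions of all refinements with huge grain. For each $i\in\mathbb N$, the refinements with grain at least $i$ and rigid fraction at least $\sigma-1/i$ form a non-empty internal set. By saturation, some refinement $\mathcal P$ with huge grain attains $\sigma$. Suppose that $\sigma<1$.

For $Y\in\mathcal P$ and $i\in\mathbb N$, let $\beta_i(Y)$ be the largest grain of a partition of $Y$ with rigid fraction at least $1/i$. Put $\beta_i(Y):=0$ if there is no such partition. An extremal part $Y$ is not $F'$-divisible, by our supposition. Since $F'$-closed subsets of $Y$ are $F$-closed in $B$, this implies that $\beta_i(Y)$ is huge for some $i$.

By Lemma 10, almost every point lies in an extremal part. Hence there is an $i$ such that the parts $Y$ that are not $F'$-rigid and have huge $\beta_i(Y)$ cover a set of positive measure. By Lemma 9(a), this remains true if we require $\beta_i(Y)>N$ for a suitable huge $N$.

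This last condition is internal. Subdividing all these parts as in the definition of $\beta_i$ keeps the grain huge and raises the standard part of the rigid fraction above $\sigma$. This contradiction proves Claim A.

*Claim B. For each $s\in\mathbb N$ there is an $m=m(s)\in\mathbb N$ with the following property. Every partition of $B$ with grain at least $m$ has a refinement with grain at least $s$ in which all but at most $|B|/s$ points lie in $F'$-rigid parts of size at most $m^2$.*

For fixed $s$, this is an internal property of $m$. By underspill, it suffices to verify it for every huge $m$.

Starting from the given partition, split a part into two $F$-closed subsets with at least $m$ points each for as long as this is possible. At the end, every part with more than $m^2$ points is $F$-rigid. Since $B$ is $F$-divisible, these parts cover a null set. Refining further by Claim A proves Claim B.

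Now put $s_1:=2$ and $s_{i+1}:=\max\{m(s_i),2^{i+1}\}$, and fix a huge $\omega$. Given $r\in\mathbb N$, set $\mathcal A_i:=\{B\}$ for $r<i\le\omega$. For $i=r,\dots,1$, obtain $\mathcal A_i$ from $\mathcal A_{i+1}$ by Claim B with $s=s_i$. Then the following internal conditions hold for all $i\le r$:

- the grain of $\mathcal A_i$ is at least $s_i$;
- all but at most $2^{-i}|B|$ points lie in $F'$-rigid parts of $\mathcal A_i$ of size at most $m(s_i)^2$.

By saturation, a single internal sequence $\mathcal A_1,\dots,\mathcal A_\omega$ of partitions, each refining the next, satisfies these conditions for all $i\in\mathbb N$. The first condition gives (T1). The second gives (T2) by the Borel–Cantelli lemma. So the sequence is an $F'$-tower. ∎

*Proof of Theorem 3.* Every huge set can be cut by a hyperplane into two parts whose sizes differ by at most one. Hence $B_0:=X$ is $\emptyset$-divisible. Put $F_0:=\emptyset$.

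For $j=1,\dots,h+1$, choose $z_j\in V\cap B_{j-1}$ and put $F_j:=F_{j-1}\cup\{z_j\}$. Proposition 14 gives an $F_j$-divisible set $B_j$ that is $F_{j-1}$-closed in $B_{j-1}$. By (8), $B_j$ is disjoint from $\operatorname{conv}(F_j)$.

Lemma 8 now gives a hole of $X$ with $h+1$ points, a contradiction. Therefore $\rho=0$. This proves (4) in dimension $n$ and completes the induction. ∎

## 4. A lower bound in the plane

The example for Theorem 4 is a dyadic pattern placed on a grid that is stretched strongly in one direction.

*Proof of Theorem 4.* Let $\nu(i)$ be the largest power of two dividing $i$, with $\nu(0):=\infty$. Put $y_j:=(j+1)!$ and
$$T:=\big\{(i,j)\in\mathbb N_0^2:0\le j-i\le\max\{\nu(i),\nu(j)\}\big\},\qquad S:=\{(i,y_j):(i,j)\in T\}.$$

We first check that every $(i,j)\in T$ satisfies
$$(i,j+1)\in T\qquad\text{or}\qquad\{(i-1,j),(i+1,j)\}\subseteq T.\tag{9}$$
If $j-i<\nu(i)$, the first alternative holds. Otherwise $0<i<j$, and it suffices to show $j-i<\nu(j)$. If $j-i=\nu(i)$, then $\nu(j)\ge2\nu(i)>j-i$. If $j-i>\nu(i)$, then $j-i\le\nu(j)$, and equality would give $\nu(i)\ge2\nu(j)>j-i$. This proves (9).

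Suppose that $S$ has a hole with at least $33$ points. At most two of them lie on any line. Viewed as edges between rows and columns, they form a bipartite graph of maximum degree at most two. Hence $17$ of them lie in distinct rows and distinct columns.

By the Erdős–Szekeres theorem on monotone subsequences, five of these form a monotone sequence. Let $p_t=(i_t,y_{j_t})$, $t\in[3]$, be its first, third and fifth points from below. Then $i_2$ lies between $i_1$ and $i_3$, and we have $|i_2-i_1|\ge2$ and $j_1<j_2\le j_3-2$.

For $j_1\le j<j_3$, the segment $[p_1,p_3]$ reaches height $y_j$ at horizontal distance at most $j_3y_j/y_{j_3}<1$ from $i_1$. Taking $j=j_2$ shows that the triangle $p_1p_2p_3$ contains one of the points $(i_2\pm1,y_{j_2})$. At height $y_{j_2+1}$, the segments $[p_1,p_3]$ and $[p_2,p_3]$ lie on opposite sides of column $i_2$. So the triangle also contains $(i_2,y_{j_2+1})$.

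By (9), the triangle contains a point of $S$ other than its vertices. This is impossible for three points of a hole. Hence $h(S)\le32$.

The $m+1$ points $(i,y_i)$ with $0\le i\le m$ lie in $S$ and are in convex position. The number $k$ of further points of $S$ in their convex hull $P$ satisfies
$$k\le m+2\sum_{i=1}^m\nu(i)=O(m\log m).$$
The sets $\operatorname{conv}((S\cap P)\setminus\{v\})$, where $v$ runs through the vertices of $P$, have exactly these $k$ common points in $S$, and none of them can be omitted. Thus $c(S,k)\ge m+1$. By (1), $k\to\infty$ as $m\to\infty$, and the theorem follows. ∎

## 5. Asymptotics of quantitative Tverberg numbers

As in [9], we use the quantitative Helly number to find points of $S$ that lie deep inside a given set. Theorem 2 provides almost as many deep points as there are given points. A random partition then captures most of them.

*Proof of Theorem 6.* Since $S$ is infinite and discrete, it has islands of every finite size. This gives $\mathbb T_S(m,k)\ge k$.

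For the upper bound, fix $\delta\in(0,1)$. Choose $\ell\in\mathbb N$ with $m(1-m^{-n-1})^\ell\le\delta$, and put $L:=\ell(n+1)$. Let $A\subseteq S$ have $N$ points, and define
$$D:=S\cap\bigcap_{R\subseteq A,\ |R|\le L}\operatorname{conv}(A\setminus R).$$

We claim that $|D|\ge(1-\delta)N$ once $N$ is large in terms of $h(S)$, $\delta$ and $L$. We may assume $|D|\le N$. By Theorem 2, at most $\delta N/L$ of the sets $\operatorname{conv}(A\setminus R)$ already cut out $D$ from $S$. Each of them misses at most $L$ points of $A$, which proves the claim.

Let $p\in D$. Applying Carathéodory's theorem repeatedly, we find $\ell$ disjoint subsets of $A$, each with at most $n+1$ points and with $p$ in its convex hull.

Colour the points of $A$ independently and uniformly with $m$ colours. The probability that a given colour class contains none of these subsets is at most $(1-m^{-n-1})^\ell$. So $p$ lies in the convex hulls of all $m$ classes with probability at least $1-\delta$.

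By linearity of expectation, some partition of $A$ has at least $(1-\delta)^2N$ points of $S$ common to its $m$ hulls. As $\delta$ was arbitrary, $\mathbb T_S(m,k)\le k+o(k)$. ∎

## Appendix A. Three facts about Loeb measure

*Proof of Lemma 9.* (a) Let $\alpha_i$ be the measure of the set on which $\phi_i$ is finite. The internal set
$$\big\{N\in{}^*\mathbb N:\ |\{x:\phi_i(x)\le N\}|\le(\alpha_i+1/N)\,|B|\big\}$$
contains $\mathbb N$. By overspill it contains a huge $N_i$. The set on which $\phi_i\le N_i$ then has measure at most $\alpha_i$, so $\phi_i$ is finite almost everywhere on it. By saturation, there is a huge $N$ with $N\le N_i$ for all $i$.

(b) Let $Z'\supseteq Z$ be internal and let $s\in\mathbb N$. The parts with at most $s$ points that meet $Z'$ cover at most $s|Z'|$ points. Let $\mu_B(Z')$ tend to $0$, and then take the union over $s$.

(c) For $i\in\mathbb N$, choose an internal set $Z_i\supseteq Z$ with $|Z_i|\le4^{-i}|B|$. The parts $Y$ with $|Z_i\cap Y|>2^{-i}|Y|$ cover at most $2^{-i}|B|$ points. By the Borel–Cantelli lemma, almost every point lies in a part $Y$ with $|Z_i\cap Y|\le2^{-i}|Y|$ for all large $i$. For such a part, $\mu_Y(Z\cap Y)=0$. ∎
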